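\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{proof}{{\it Proof.}}{\hfill$\square$\vskip 4mm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\va}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\HM}{{}_H\mathcal{M}}
\newcommand{\YD}{{}_H^H\mathcal{YD}}
\newcommand{\act}[1]{\langle #1\rangle}
\newcommand{\by}[1]{\overset{\eqref{#1}}{=}}

\begin{document}
\title{On quasi-Hopf smash products and\\ the action of quasialgebras on modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Albuquerque and Panaite which identifies the
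braided tensor product $A\underline{\ot}H_0$ over a quasi-Hopf algebra $H$ with the
quasialgebra $(A\#H)^j$, by comparing their actions on $A\#H$-modules. The same method
gives their isomorphism $B^v\#H\simeq B\ot H$, and hence their duality theorem.
\end{abstract}

\section*{Introduction}

Let $H$ be a quasi-Hopf algebra. An algebra $A$ in the monoidal category $\HM$ of left
$H$-modules is in general not associative, but its smash product $A\#H$ is. In the other
direction, an algebra map $v$ from $H$ to an associative algebra $B$ gives rise to an
algebra $B^v$ in $\HM$. Both constructions come from \cite{bpv}. The algebra
$H_0=H^{id}$ lies even in the Yetter-Drinfeld category $\YD$, see \cite{bn}, so one can
form a twisted tensor product $A\diamond H_0$ in $\HM$. If $A$ also lies in $\YD$, this is
the braided tensor product $A\underline{\ot}H_0$.

Albuquerque and Panaite \cite{ap} related these objects. For $j(h)=1\#h$ they proved that
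$A\diamond H_0\simeq(A\#H)^j$ as algebras in $\HM$. Their main result,
\cite[Theorem 4.7]{ap}, says that if $A$ is an algebra in $\YD$, then so is $(A\#H)^j$, with
an explicit coaction, and the same map is an isomorphism of algebras in $\YD$. The proof
needs a commutation relation in $A\#H$ (Lemma 3.1 there), two long computations which make
$A\#H$ a left comodule algebra (Proposition 4.1), an extension of the result of \cite{bn}
whose proof is omitted (Proposition 4.4), and one more computation, for the colinearity of
$A\to(A\#H)^j$ (Lemma 4.6). We know of no other proof. The later structure theorem in
\cite{dpvz}, for instance, quotes the comodule algebra structure of $A\#H$ from \cite{ap}.

Our purpose is to prove the theorem, in the same generality and with the same formulae,
with very little computation. The quasialgebra $B^v$ acts on every $B$-module, and a
morphism into $V\ot B^v$ is determined by how it acts. The complicated coaction of $B^v$
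is then described by a simple rule: acting on $V\ot N$ is the same as moving past $V$ and
acting on $N$. To establish these facts we apply the pentagon identity three times and use
two basic properties of Drinfeld's twist. Everything else is formal, because the algebras
$A\underline{\ot}H_0$ and $(A\#H)^j$ act in the same way on every $A\#H$-module. No result
of \cite{ap} or \cite{bn} is used, and no finiteness is assumed. In the last section the
same action gives the isomorphism $B^v\#H\simeq B\ot H$ of \cite[Theorem 5.4]{ap}.

The method is not new for $B=H$. The closest earlier work is that of Sak\'alo\v{s}
\cite{sak}, who describes $H_0$ as an end acting on all $H$-modules, identifies morphisms
into $V\ot H_0$ with natural transformations, and defines the half-braiding of $H_0$ by the
rule above. Propositions \ref{action} and \ref{BYD} adapt his arguments to an arbitrary $B$.
Related ideas underlie Davydov's full centre \cite{dav} and Shimizu's adjoint algebra of
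a module category \cite{shi}. Modules over quasialgebras were studied through smash
products in \cite{bpv}, \cite{pvo}, and the elementary identities we need are versions of
formulae of Drinfeld \cite{d} and of Hausser and Nill \cite{hn1}, \cite{hn2}. What we add is
the application to $B=A\#H$, together with a direct check that the explicit coaction of
\cite{ap} obeys the rule.

\section{Preliminaries}

Throughout, $(H,\Delta,\va,\Phi,S,\alpha,\beta)$ is a quasi-Hopf algebra over a field $k$,
in the sense of \cite{d}. We write $\Delta(h)=h_1\ot h_2$. Copies of $\Phi$ are denoted by
$X^1\ot X^2\ot X^3$, $Y^1\ot Y^2\ot Y^3$, $Z^1\ot Z^2\ot Z^3$, and
$\Phi^{-1}=x^1\ot x^2\ot x^3$. We also put $\Phi_{1,2,3}=\Phi\ot1$,
$\Phi_{1,23,4}=(id\ot\Delta\ot id)(\Phi)$, and so on. The axioms are
\begin{gather}
(id\ot\Delta)(\Delta(h))\,\Phi=\Phi\,(\Delta\ot id)(\Delta(h)),\label{coass}\\
\Phi_{2,3,4}\,\Phi_{1,23,4}\,\Phi_{1,2,3}=\Phi_{1,2,34}\,\Phi_{12,3,4},\label{pent}\\
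S(h_1)\alpha h_2=\va(h)\alpha,\qquad h_1\beta S(h_2)=\va(h)\beta,\label{anti}\\
X^1\beta S(X^2)\alpha X^3=1,\qquad S(x^1)\alpha x^2\beta S(x^3)=1,\label{zig}
\end{gather}
together with the counit axioms, which we use without comment: $\va$ is a counit for
$\Delta$, and applied to any leg of $\Phi$ it gives $1\ot1$. Let $g=g^1\ot g^2$ be the inverse
of Drinfeld's twist $f$. All we need to know about it is the following, from \cite{d}:
\begin{align}
\Delta(S(h))\,g&=g\,(S(h_2)\ot S(h_1)),\label{g1}\\
\Delta(\alpha)&=g^1S(X^2x^1_2)\alpha X^3x^2\ot g^2S(X^1x^1_1)\alpha x^3.\label{g2}
\end{align}
The second formula is the relation $f\Delta(\alpha)=\gamma$, with $\gamma$ written out. We set
$q^1\ot q^2=X^1\ot S^{-1}(\alpha X^3)X^2$, so that $q^1\ot S(q^2)=X^1\ot S(X^2)\alpha X^3$.

The associativity constraints of $\HM$ are given by the action of $\Phi$. In identities
between morphisms of $\HM$ we omit them, as Mac Lane's coherence theorem allows, and we
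write $M$ for $id_M$. In formulae with elements they are always displayed.

A linear map $M\to H\ot M$, $m\mapsto m_{(-1)}\ot m_{(0)}$, on a left $H$-module $M$ defines
maps
\[
c_{M,V}:M\ot V\to V\ot M,\qquad m\ot w\mapsto m_{(-1)}\cdot w\ot m_{(0)}\qquad(V\in\HM).
\]
The axioms of a Yetter-Drinfeld module \cite{majid} say that these maps are $H$-linear and
that
\begin{equation}\label{hex}
c_{M,k}=id,\qquad c_{M,V\ot W}=(V\ot c_{M,W})\circ(c_{M,V}\ot W).
\end{equation}
(The usual formulae are obtained by taking $V=W=H$ and evaluating at $1$.) An $H$-linear
map is colinear if and only if it commutes with all $c_{-,V}$. The tensor product of
$\YD$ is given by
\begin{equation}\label{tens}
c_{M\ot M',V}=(c_{M,V}\ot M')\circ(M\ot c_{M',V}).
\end{equation}
An algebra in $\YD$ is an algebra in $\HM$ with colinear multiplication and unit.

Let $A$ be an algebra in $\HM$. By \cite{bpv}, the product
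\[
(a\#h)(a'\#h')=(x^1\cdot a)(x^2h_1\cdot a')\#x^3h_2h'
\]
makes $A\ot H$ an associative algebra $A\#H$, and $j(h)=1\#h$ is an algebra map. As one
reads off from this product, an $A\#H$-module is the same as an $H$-module $N$ with an
associative unital action $r_N:A\ot N\to N$ in $\HM$. The correspondence is
$(a\#h)n=r_N(a\ot h\cdot n)$.

Let $B$ be an associative algebra and $v:H\to B$ an algebra map. We omit $v$ from
formulae, and regard $B$-modules as $H$-modules through $v$. The algebra $B^v$ in $\HM$,
from \cite{bpv}, is the space $B$ with unit $\beta$ and with
\[
h\tr b=h_1bS(h_2),\qquad b*b'=X^1bS(x^1X^2)\alpha x^2X^3_1b'S(x^3X^3_2).
\]

We call $(B,v)$ a \emph{comodule algebra under $H$} if it is endowed with an algebra map
$\lambda:B\to H\ot B$, $\lambda(b)=b_{[-1]}\ot b_{[0]}$, such that
$\lambda\circ v=(id\ot v)\circ\Delta$ and
\begin{equation}\label{comod}
(\va\ot id)(\lambda(b))=b,\qquad
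(id\ot\lambda)(\lambda(b))\,\Phi=\Phi\,(\Delta\ot id)(\lambda(b)).
\end{equation}
Equivalently, $B$ is a left comodule algebra in the sense of \cite{hn1} and $v$ is a morphism
of comodule algebras: the axioms for the reassociator $X^1\ot X^2\ot v(X^3)$ follow from those
for $\Phi$. If $V\in\HM$ and $N$ is a $B$-module, then $V\ot N$ is a $B$-module through
$\lambda$, and its restriction to $H$ is the tensor product in $\HM$. Conditions \eqref{comod}
say exactly that all constraints $k\ot N\to N$ and $(V\ot W)\ot N\to V\ot(W\ot N)$ are
$B$-linear.

For such $B$, the coaction on $B^v$ considered in \cite{ap} is
\begin{equation}\label{coact}
b_{(-1)}\ot b_{(0)}=X^1Y^1_1b_{[-1]}g^1S(q^2Y^2_2)Y^3\ot X^2Y^1_2b_{[0]}g^2S(X^3q^1Y^2_1).
\end{equation}
For $B=H$, $v=id$ and $\lambda=\Delta$, this is the coaction of $H_0$ introduced in \cite{bn}.
Finally, $A\diamond H_0$ is the object $A\ot H_0$ of $\HM$ with unit $1\ot\beta$ and
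multiplication
\[
(\mu_A\ot\mu_{H_0})\circ(A\ot c_{H_0,A}\ot H_0).
\]
If $A$ is an algebra in $\YD$, then $A\underline{\ot}H_0$ is $A\diamond H_0$ with the coaction
given by \eqref{tens}.

\section{The action of $B^v$ on $B$-modules}

For an $H$-bimodule $E$, let $E_0$ be $E$ with the action $h\tr e=h_1eS(h_2)$, and put
\[
\tau(e)=X^1eS(X^2)\alpha X^3=q^1eS(q^2).
\]
Bimodule maps commute with $\tau$. For $V\in\HM$ we regard $V\ot E$ as a bimodule by
$h(w\ot e)h'=h_1\cdot w\ot h_2eh'$. By \eqref{coass}, the map
\[
\Pi:V\ot E_0\to(V\ot E)_0,\qquad \Pi(w\ot e)=x^1\cdot w\ot x^2eS(x^3),
\]
is an isomorphism in $\HM$, with inverse $w\ot e\mapsto X^1\cdot w\ot X^2eS(X^3)$.

\begin{lemma}
For $h\in H$, $e\in E$ and $w\in V$ we have
\begin{align}
\tau(h_1\tr e)h_2&=h\tau(e),\label{t1}\\
\tau(x^1\tr e)x^2\ot x^3&=X^1eS(x^1X^2)\alpha x^2X^3_1\ot x^3X^3_2,\label{t2}\\
\tau(x^1\tr e)x^2\beta S(x^3)&=e,\label{t3}\\
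\tau(\Pi(w\ot e))&=X^1\cdot w\ot\tau(X^2\tr e)X^3.\label{t4}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{coass}, the left side of \eqref{t1} is $h_1X^1eS(h_{(2,1)}X^2)\alpha h_{(2,2)}X^3$,
which is $h\tau(e)$ by \eqref{anti}.

For \eqref{t2}, apply $a\ot b\ot c\ot d\mapsto aeS(b)\alpha c\ot d$ to the pentagon in the form
\[
\Phi_{1,2,3}\,\Phi_{12,3,4}^{-1}=\Phi_{1,23,4}^{-1}\,\Phi_{2,3,4}^{-1}\,\Phi_{1,2,34}.
\]
The factor $\Phi_{1,23,4}^{-1}$ disappears by \eqref{anti}. Then \eqref{t2} and \eqref{anti}
show that the left side of \eqref{t3} is $eS(x^1)\alpha x^2\beta S(x^3)=e$.

For \eqref{t4}, apply $a\ot b\ot c\ot d\mapsto a\cdot w\ot beS(c)\alpha d$ to
\[
\Phi_{1,2,34}\,\Phi_{12,3,4}\,\Phi_{1,2,3}^{-1}=\Phi_{2,3,4}\,\Phi_{1,23,4}.
\]
This time \eqref{anti} removes $\Phi_{1,2,34}$.
\end{proof}

Let $v:H\to B$ be an algebra map, so that $B^v=B_0$ as $H$-modules. For a $B$-module $N$
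define
\[
\ev_N:B^v\ot N\to N,\qquad \ev_N(b\ot n)=\tau(b)n.
\]
It is $H$-linear by \eqref{t1}, and it is clearly natural in the $B$-module $N$. To a morphism
$F:M\to V\ot B^v$ in $\HM$ we attach its \emph{action}
\[
\act{F}_N=(V\ot\ev_N)\circ(F\ot N):M\ot N\to V\ot N.
\]
Morphisms $M\to B^v$ are included as the case $V=k$. With the notation
$(w\ot b)n=w\ot bn$, formula \eqref{t4} says that
\begin{equation}\label{actF}
\act{F}_N(m\ot n)=\tau(\Pi(F(m)))\,n.
\end{equation}

\begin{proposition}\label{action}
{\rm(i)} The map $\ev_N$ is an associative unital action of $B^v$ on $N$ in $\HM$.\\
{\rm(ii)} Two morphisms $F,F':M\to V\ot B^v$ in $\HM$ with $\act{F}_B=\act{F'}_B$ are equal.
\end{proposition}
\begin{proof}
(i) By \eqref{zig} we have $\tau(\beta)=1$. By \eqref{t2} we have
$b*b'=\tau(x^1\tr b)x^2b'S(x^3)=\ev_B(\Pi(b\ot b'))$. Since $\ev_B:B^v\ot B\to B$ is a
bimodule map, it commutes with $\tau$, and \eqref{t4} gives
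\[
\tau(b*b')=\tau(X^1\tr b)\,\tau(X^2\tr b')\,X^3.
\]
This is the associativity of the action.

(ii) By \eqref{actF} with $n=1$, the map $\act{F}_B$ determines $\tau\circ\Pi\circ F$. As
$\Pi\circ F$ is $H$-linear, \eqref{t3} gives
$\Pi(F(m))=\tau(\Pi(F(x^1\cdot m)))\,x^2\beta S(x^3)$. So $\Pi\circ F$, and hence $F$, is
determined too.
\end{proof}

\section{The quasialgebra $B^v$ as an algebra in $\YD$}

In this section $(B,v)$ is a comodule algebra under $H$, and $c_V=c_{B^v,V}$ is the map
defined by \eqref{coact}. The following lemma is the only place where that formula is used.

\begin{lemma}\label{key}
The map $c_V$ is $H$-linear, and for every $B$-module $N$ we have
\begin{equation}\label{rule}
\act{c_V}_N=\ev_{V\ot N},\qquad\mbox{that is,}\qquad
(V\ot\ev_N)\circ(c_V\ot N)=\ev_{V\ot N}.
\end{equation}
\end{lemma}
\begin{proof}
Consider the element $U=g^1S(q^2)\ot g^2S(q^1)$ of \cite{hn2}. It satisfies
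\begin{align}
\Delta(S(h_1))\,U\,(h_2\ot1)&=U\,(1\ot S(h)),\label{U1}\\
\Delta(S(x^1))\,U\,(x^2\ot\alpha x^3)&=\Delta(\alpha).\label{U2}
\end{align}
Indeed, \eqref{g1} gives $\Delta(S(h))U=g^1S(q^2h_2)\ot g^2S(q^1h_1)$. In view of this,
\eqref{U2} is just \eqref{g2}. Also, \eqref{U1} follows from
$q^1h_{(1,1)}\ot S(q^2h_{(1,2)})h_2=hq^1\ot S(q^2)$, which is \eqref{t1} for the element
$1\ot1$ of the free bimodule $H\ot H$.

Put $\Theta=\Pi\circ c_V:B^v\ot V\to(V\ot B)_0$. The map $\Pi$ cancels the factors $X^i$ in
\eqref{coact}, so the same formula for $\Delta(S(h))U$ yields
\[
\Theta(b\ot w)=\lambda(Y^1bS(Y^2))\,U\,(Y^3\cdot w\ot1).
\]
Thus $\Theta$, and with it $c_V$, is $H$-linear:
\begin{align*}
\Theta(h_1\tr b\ot h_2\cdot w)
&\by{coass}\lambda(h_1Y^1bS(h_{(2,1)}Y^2))\,U\,(h_{(2,2)}Y^3\cdot w\ot1)\\
&\by{U1}\lambda(h_1Y^1bS(Y^2))\,U\,(Y^3\cdot w\ot S(h_2))=h\tr\Theta(b\ot w).
\end{align*}
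Next, using the pentagon in the form
$\Phi_{1,23,4}\Phi_{1,2,3}=\Phi_{2,3,4}^{-1}\Phi_{1,2,34}\Phi_{12,3,4}$, we find
\begin{align*}
\tau(\Theta(b\ot w))
&\ =\ \lambda(X^1Y^1bS(Y^2))\,U\,(Y^3\cdot w\ot S(X^2)\alpha X^3)\\
&\by{U1}\lambda(X^1Y^1bS(X^2_1Y^2))\,U\,(X^2_2Y^3\cdot w\ot\alpha X^3)\\
&\by{pent}\lambda(Y^1X^1_1bS(x^1Y^2X^1_2))\,U\,(x^2Y^3_1X^2\cdot w\ot\alpha x^3Y^3_2X^3)\\
&\by{U2}\lambda(Y^1(X^1\tr b)S(Y^2)\alpha Y^3)\,(X^2\cdot w\ot X^3)\\
&\ =\ \lambda(\tau(X^1\tr b))\,(X^2\cdot w\ot X^3).
\end{align*}
Apply both ends to $n\in N$. By \eqref{actF} we obtain
\[
\act{c_V}_N((b\ot w)\ot n)=\ev_{V\ot N}(X^1\tr b\ot(X^2\cdot w\ot X^3\cdot n)),
\]
which is \eqref{rule} with its associativity constraint displayed.
\end{proof}

\begin{proposition}\label{BYD}
The coaction \eqref{coact} makes $B^v$ an algebra in $\YD$. In particular, $H_0$ is an
algebra in $\YD$.
\end{proposition}
\begin{proof}
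Denote by $\mu$ and $\eta$ the multiplication and unit of $B^v$. By Proposition
\ref{action}(ii), it suffices to check that the two sides of each remaining axiom have the
same action on $N$. We do so with \eqref{rule} and Proposition \ref{action}(i).

The two sides of the first equality in \eqref{hex} act by $\ev_{k\ot N}$ and $\ev_N$. Those of
the second act by $\ev_{(V\ot W)\ot N}$ and $\ev_{V\ot(W\ot N)}$. These agree, since the
constraints are $B$-linear and $\ev$ is natural. The morphisms $c_V\circ(\mu\ot V)$ and
$(V\ot\mu)\circ(c_V\ot B^v)\circ(B^v\ot c_V)$ both act by
$\ev_{V\ot N}\circ(B^v\ot\ev_{V\ot N})$, so $\mu$ is colinear. Finally, $c_V\circ(\eta\ot V)$ and
$V\ot\eta$ both act by the identity, so $\eta$ is colinear.
\end{proof}

\section{The isomorphism between $A\underline{\ot}H_0$ and $(A\#H)^j$}

Let $A$ be an algebra in $\HM$, and put $B=A\#H$ and $D=A\diamond H_0$. Since
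$j(h)(a\#h')j(h'')=h_1\cdot a\#h_2h'h''$, the $H$-bimodule $B$ is the bimodule $A\ot H$ of
Section 2. Hence
\[
\Pi:D\to B^j,\qquad \Pi(a\ot h)=x^1\cdot a\#x^2hS(x^3),
\]
is an isomorphism in $\HM$.

Three algebras act on a $B$-module $N$. The algebra $B^j$ acts by $\ev_N$, the algebra $A$
acts by $r_N$, and $H_0$ acts by the map of Section 2 for $id:H\to H$, which we denote by
$\sigma_N$. By \eqref{t4} we have $\tau(\Pi(a\ot h))=X^1\cdot a\#\tau(X^2\tr h)X^3$, that is,
\begin{equation}\label{actPi}
\act{\Pi}_N=r_N\circ(A\ot\sigma_N).
\end{equation}

\begin{proposition}\label{modalg}
For every algebra $A$ in $\HM$, the map $\Pi:A\diamond H_0\to(A\#H)^j$ is an isomorphism of
algebras in $\HM$.
\end{proposition}
\begin{proof}
Clearly $\Pi(1\ot\beta)=1\#\beta$. Fix a $B$-module $N$ and write $r=r_N$, $\sigma=\sigma_N$.
As $r$ is $H$-linear, the naturality of the action of $H_0$ and \eqref{rule} for $H_0$ give
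\begin{equation}\label{swap}
\sigma\circ(H_0\ot r)=r\circ\sigma_{A\ot N}=r\circ(A\ot\sigma)\circ(c_{H_0,A}\ot N).
\end{equation}
Since $r$, $\sigma$ and $\ev_N$ are associative actions, it follows that
\begin{align*}
\act{\Pi\circ\mu_D}_N
&\by{actPi}r\circ\bigl(A\ot[\,r\circ(A\ot\sigma)\circ(c_{H_0,A}\ot N)\,]\bigr)
 \circ(D\ot A\ot\sigma)\\
&\by{swap}r\circ\bigl(A\ot[\,\sigma\circ(H_0\ot r)\,]\bigr)\circ(D\ot A\ot\sigma)\\
&\by{actPi}\act{\Pi}_N\circ(D\ot\act{\Pi}_N)=\act{\mu_{B^j}\circ(\Pi\ot\Pi)}_N.
\end{align*}
So $\Pi$ is multiplicative, by Proposition \ref{action}(ii).
\end{proof}

\begin{lemma}\label{smashcomod}
If $A$ is an algebra in $\YD$, then $(A\#H,j)$ is a comodule algebra under $H$, with
\begin{equation}\label{lam}
\lambda(a\#h)=Z^1(x^1\cdot a)_{(-1)}x^2h_1\ot(Z^2\cdot(x^1\cdot a)_{(0)}\#Z^3x^3h_2).
\end{equation}
For $V\in\HM$ and a $B$-module $N$, the action of $A$ on the $B$-module $V\ot N$ is
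\begin{equation}\label{rV}
r_{V\ot N}=(V\ot r_N)\circ(c_{A,V}\ot N).
\end{equation}
\end{lemma}
\begin{proof}
Take \eqref{rV} as a definition. It is an associative unital action in $\HM$, because $r_N$
is one and the multiplication and unit of $A$ commute with $c_{-,V}$. Thus $V\ot N$ is a
$B$-module, on which $j(h)$ acts as $h$. Writing out the two associativity constraints in
\eqref{rV}, we see that $a\#h$ acts on it by the element \eqref{lam}. The case $V=H$, $N=B$ shows
that $\lambda$ is an algebra map and that $\lambda\circ j=(id\ot j)\circ\Delta$. By \eqref{hex} for
$A$, the constraints $k\ot N\to N$ and $(V\ot W)\ot N\to V\ot(W\ot N)$ are $A$-linear. They are
therefore $B$-linear, and this is \eqref{comod}.
\end{proof}

Substituting \eqref{lam} into \eqref{coact} gives the coaction on $(A\#H)^j$ of
\cite[Corollary 4.5]{ap}:
\begin{equation}\label{big}
\begin{split}
a\#h\mapsto{}&X^1Y^1_1Z^1(x^1\cdot a)_{(-1)}x^2h_1g^1S(q^2Y^2_2)Y^3\\
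&\ot\bigl(X^2_1Y^1_{(2,1)}Z^2\cdot(x^1\cdot a)_{(0)}\#
X^2_2Y^1_{(2,2)}Z^3x^3h_2g^2S(X^3q^1Y^2_1)\bigr).
\end{split}
\end{equation}
We now reach the main result.

\begin{theorem}[{\cite[Theorem 4.7]{ap}}]
For every quasi-Hopf algebra $H$ and every algebra $A$ in $\YD$, the coaction \eqref{big}
makes $(A\#H)^j$ an algebra in $\YD$, and
\[
\Pi:A\underline{\ot}H_0\to(A\#H)^j,\qquad\Pi(a\ot h)=x^1\cdot a\#x^2hS(x^3),
\]
is an isomorphism of algebras in $\YD$.
\end{theorem}
\begin{proof}
The first assertion follows from Lemma \ref{smashcomod} and Proposition \ref{BYD}. In view of
Proposition \ref{modalg}, it remains to show that $\Pi$ is colinear. For $V\in\HM$ and a
$B$-module $N$ we have
\begin{align*}
\act{c_{B^j,V}\circ(\Pi\ot V)}_N
&\by{rule}\act{\Pi}_{V\ot N}\by{actPi}r_{V\ot N}\circ(A\ot\sigma_{V\ot N})\\
&\overset{\eqref{rV},\,\eqref{rule}}{=}
(V\ot r_N)\circ(c_{A,V}\ot N)\circ(A\ot V\ot\sigma_N)\circ(A\ot c_{H_0,V}\ot N)\\
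&\by{tens}\bigl(V\ot[\,r_N\circ(A\ot\sigma_N)\,]\bigr)\circ(c_{D,V}\ot N)\\
&\by{actPi}\act{(V\ot\Pi)\circ c_{D,V}}_N.
\end{align*}
Hence $c_{B^j,V}\circ(\Pi\ot V)=(V\ot\Pi)\circ c_{D,V}$, by Proposition \ref{action}(ii).
\end{proof}

\section{The smash product $B^v\#H$ and duality}

The other two theorems of \cite{ap} also follow from Section 2.

\begin{theorem}[{\cite[Theorem 5.4]{ap}}]\label{untwist}
For every algebra map $v:H\to B$, the map
\[
\psi:B^v\#H\to B\ot H,\qquad\psi(b\#h)=\tau(x^1\tr b)x^2h_1\ot x^3h_2,
\]
is an algebra isomorphism, with inverse
$b\ot h\mapsto x^1bX^1\beta S(x^2h_1X^2)\#x^3h_2X^3$.
\end{theorem}
\begin{proof}
The morphism $\ev_B\ot H$ is an action of $B^v$ on the object $B\ot H$ of $\HM$. So $B\ot H$ is
a $B^v\#H$-module, and $b\#h$ acts on it as left multiplication by $\psi(b\#h)$. Hence $\psi$ is
an algebra map.

Put $Q^1\ot Q^2=S(x^1)\alpha x^2\ot x^3$ and $P^1\ot P^2=X^1\beta S(X^2)\ot X^3$. By \eqref{t2},
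$\psi$ is the bijection $b\#h\mapsto X^1bS(X^2)\ot X^3h$ followed by
$\kappa(b\ot h)=bQ^1h_1\ot Q^2h_2$. The map $\kappa$ has inverse
$b\ot h\mapsto bP^1S(h_1)\ot h_2P^2$, because of the standard identities (see
\cite[Section 2]{hn2})
\begin{align*}
S(h_1)Q^1h_{(2,1)}\ot Q^2h_{(2,2)}&=Q^1\ot hQ^2,&P^1Q^1P^2_1\ot Q^2P^2_2&=1\ot1,\\
h_1P^1S(h_{(2,1)})\ot h_{(2,2)}P^2&=P^1\ot P^2h,&Q^1P^1S(Q^2_1)\ot Q^2_2P^2&=1\ot1.
\end{align*}
For completeness we recall why they hold. Those on the left come from \eqref{coass} and
\eqref{anti}. The upper right one is \eqref{t2} for $e=\beta$. For the last one, apply
$a\ot b\ot c\ot d\mapsto S(a)\alpha b\beta S(c)\ot d$ to
$\Phi_{1,2,34}^{-1}\Phi_{2,3,4}=\Phi_{12,3,4}\Phi_{1,2,3}^{-1}\Phi_{1,23,4}^{-1}$ and use
\eqref{anti} and \eqref{zig}. Composing the two inverses gives the stated formula.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.9]{ap}}]
If $\dim H<\infty$, the two-sided crossed product $H\rtimes H^*\ltimes H$ of \cite{hn1} is
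isomorphic as an algebra to $\mathrm{End}(H)\ot H$.
\end{corollary}
\begin{proof}
This deduction is the one in \cite{ap}. By \cite{bc}, the two-sided crossed product equals
$(H\overline{\#}H^*)\#H$, where $H\overline{\#}H^*$ is the quasi-smash product, an algebra in
$\HM$. By \cite{pvo}, the latter is isomorphic to $\mathrm{End}(H)^v$ for some algebra map
$v:H\to\mathrm{End}(H)$. Now apply Theorem \ref{untwist}.
\end{proof}

\end{document}
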